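# A short proof of the power law for ruin in the Sparre Andersen model with investments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberlein, Kabanov and Schmidt proved that the ruin probability in a renewal risk model with Lévy investments has exact order $u^{-\beta}$. Their proof and its later refinements rest on the Kesten–Goldie theorem, on the positivity of its constant, and on a case analysis of the Lévy triplet. We give a proof that uses none of these. It consists of two explicit test functions and one observation about Lévy paths. It also gives a necessary and sufficient condition for the power law.

## 1. Model, known results and statement

Let $R$ be a non-deterministic Lévy process with jumps greater than $-1$, Gaussian coefficient $\sigma^2$ and Lévy measure $\Pi$. The asset price is the stochastic exponential $\mathcal E(R)=e^V$. The log price $V$ is a Lévy process with the same Gaussian coefficient, and its Lévy measure is the image of $\Pi$ under $x\mapsto\ln(1+x)$. Put
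$$H(q)=\ln \mathbf E e^{-qV_1},\qquad h(x)=x\mathbf 1_{\{|x|\le1\}}.$$

Premiums are paid at rate $c>0$. Claims arrive at renewal times $0=T_0<T_1<T_2<\cdots$ and have i.i.d. sizes $\eta_n>0$, written $|\xi_n|$ in [1]. The process $R$, the claim times and the claim sizes are independent. Write $T=T_1$ and $\eta=\eta_1$.

The reserve solves $dX_t=X_{t-}\,dR_t+dP_t$ with $X_0=u>0$, where $P_t=ct-\sum_{n\ge1:\,T_n\le t}\eta_n$. By variation of constants,
$$X_t=e^{V_t}\Big(u+c\int_0^te^{-V_s}ds-\sum_{n\ge1:\,T_n\le t}e^{-V_{T_n}}\eta_n\Big).\tag{1}$$
The ruin probability is $\Psi(u)=\mathbf P(X_t\le0\text{ for some }t)$. The hypotheses of [1] are the following.

**(A)** There is $\beta>0$ with $H(\beta)=0$, and $H(q)<\infty$ for some $q>\beta$. Moreover, $\mathbf E\eta^\beta<\infty$, and $\mathbf Ee^{\varepsilon T}<\infty$ for some $\varepsilon>0$.

The conclusion of interest is
$$0<\liminf_{u\to\infty}u^\beta\Psi(u)\le\limsup_{u\to\infty}u^\beta\Psi(u)<\infty.\tag{2}$$

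### Known results

The main theorem of Eberlein, Kabanov and Schmidt [1] says that (A) implies (2), with one exceptional case:
$$\sigma=0,\quad \eta\text{ is bounded},\quad \Pi(|h|)<\infty,\quad \Pi((-1,0))\,\Pi((0,\infty))=0.\tag{3}$$
In that case they assume in addition that $\mathbf P(T\le t)>0$ for all $t>0$. The third condition in (3) is printed in [1] as $0<\Pi(|h|)<\infty$. This is a small slip: the example in Section 4 shows that the value $0$ must be included in the exceptional case.

The proof in [1] follows Paulsen [2] and compares $\Psi$ with the tail of a signed perpetuity $Y_\infty$. It then needs three things:

- the implicit renewal theory of Kesten and Goldie [3, 4];
- the theorem that the tail constant is positive when $Y_\infty$ is unbounded above, due to Guivarc'h and Le Page [5], with a simpler proof by Buraczewski and Damek [6];
- a proof that $Y_\infty$ is unbounded above, by separate path constructions for six types of Lévy triplet.

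Kabanov and Promyslov [7] extended this method to annuity and mixed models. Kabanov, Legenkiy and Promyslov [8] used a support theorem for perpetuities to weaken the additional assumption in case (3). They require only that claims can exceed an explicit threshold. Promyslov [9] studies the limit of $u^\beta\Psi(u)$ in the non-lattice case, using [1], [4] and [8]. All of these papers rely on implicit renewal theory.

### What is new

Put $\lambda_*=-\operatorname{ess\,inf}V_1$. Since $\mathbf Ee^{-\beta V_1}=1$ and $V_1$ is not constant, $\lambda_*\in(0,\infty]$. Consider the condition
$$\mathbf P\Big(\eta>c\int_0^Te^{-\lambda_*s}ds\Big)>0,\tag{C}$$
where the integral is read as $0$ if $\lambda_*=\infty$.

**Theorem.** *Assume (A). If (C) holds, then (2) holds. If (C) fails, then $\Psi(u)=0$ for all $u>0$.*

This contains the theorem of [1], as we check in Section 4. The main contribution is the proof. It uses no renewal theorem, change of measure, large deviation estimate or theorem on perpetuities, and it does not distinguish between types of Lévy process. Its tools are Doob's inequality, optional stopping, the strong Markov property and time reversal.

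The statement is also stronger than the earlier two-sided bounds.

- When $V$ has negative jumps, (C) is automatic. The additional assumptions made for this case in [1] and [8] are therefore unnecessary.
- In case (3) with only positive jumps, (C) is the sufficient condition of [8]. We show that it is also necessary.
- The exponential moment of $T$ can be replaced by $\mathbf ET<\infty$. This is shown in Section 5, which is not needed for the theorem of [1].

We do not address the existence of $\lim u^\beta\Psi(u)$.

**Sources of the ideas.** The reduction to claim times is as in [1]. The difference of $\beta$-th powers in Lemma 1 is the one in Goldie's formula for the tail constant [4]. Lemma 2 corrects an almost harmonic function by a smaller term, a standard device in the Lyapunov function method [10]. Splitting a lower bound into a rare event and an event of fixed positive probability is in the spirit of [6]. The event used in Lemma 3 is essentially one of the two events considered in [8].

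## 2. The reserve at claim times

Put
$$M_n=e^{-(V_{T_n}-V_{T_{n-1}})},\qquad B_n=c\int_{T_{n-1}}^{T_n}e^{-(V_s-V_{T_{n-1}})}ds,\qquad A_n=M_1\cdots M_n,$$
and write $M=M_1$, $B=B_1$. The pairs $(M_n,B_n)$ are i.i.d. and independent of the claim sizes. By (1),
$$X_{T_n}=\frac{X_{T_{n-1}}+B_n}{M_n}-\eta_n.\tag{4}$$
The bracket in (1) increases between claims, so ruin occurs if and only if $X_{T_n}\le0$ for some $n$. Formula (1) also shows that $\Psi$ is nonincreasing.

We have $\mathbf EM^s=\mathbf Ee^{TH(s)}$. The function $H$ is strictly convex where it is finite, and it vanishes at $0$ and $\beta$. Hence
$$\mathbf EM^p<1=\mathbf EM^\beta<\mathbf EM^q\qquad\text{for }0<p<\beta<q.\tag{5}$$
In particular $\sum_n\mathbf EA_n^p<\infty$, so $A_n\to0$ almost surely.

## 3. Proof of the theorem

Lemma 1 gives the upper bound by discarding the premiums. Lemma 2 discards the claims and shows that the reserve still falls to a fixed level with probability at least of order $u^{-\beta}$. Lemma 3 shows that ruin is possible from that level.

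### The upper bound

**Lemma 1.** *$\sup_{u>0}u^\beta\Psi(u)<\infty$.*

*Proof.* Let $Z=\sum_{n\ge1}A_n\eta_n$. By (1), $\Psi(u)\le\mathbf P(Z\ge u)$.

Fix $p\in(0,\beta)$ with $p\ge\beta-1$, and put $\rho=\mathbf EM^p<1$. Since $\mathbf E(A_n\eta_n)^p=\rho^n\mathbf E\eta^p$, we have $\mathbf EZ^p<\infty$. This follows from subadditivity if $p\le1$ and from Minkowski's inequality if $p>1$. Splitting off the first step gives
$$Z=MW,\qquad W=\eta+Z',$$
where $M,\eta,Z'$ are independent and $Z'$ has the law of $Z$. In particular, $\Psi(u)\le\mathbf P(W\ge u)$.

Fix $u>0$ and define
$$f(x)=\min\{x^\beta,\;u^{\beta-p}x^p\},\qquad x\ge0.$$
The minimum is the first term for $x\le u$ and the second for $x\ge u$. By (5),
$$\mathbf Ef(Mx)\le\min\{x^\beta,\;\rho u^{\beta-p}x^p\}\le f(x)-(1-\rho)u^\beta\mathbf 1_{\{x\ge u\}}.$$
Integrate this against the law of $W$. All terms are finite because $\mathbf EW^p<\infty$. Since $MW$ has the law of $Z'$, we get
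$$(1-\rho)u^\beta\,\mathbf P(W\ge u)\le\mathbf E\big[f(W)-f(Z')\big]\le\mathbf E\big[(\eta+Z')^\beta-(Z')^\beta\big].$$
The last inequality holds because $f$ is continuous and $f'(x)\le\beta x^{\beta-1}$ for $x\ne0,u$.

The right side does not depend on $u$, so it remains to see that it is finite. If $\beta\le1$, the integrand is at most $\eta^\beta$. If $\beta>1$, it is at most
$$\beta\eta(\eta+Z')^{\beta-1}\le\beta2^{\beta-1}\big(\eta^\beta+\eta(Z')^{\beta-1}\big).$$
This is integrable because $\eta$ and $Z'$ are independent and $\beta-1\le p$. ∎

### Falling to a fixed level

Define the reserve without claims by $U_0=u$ and $U_n=(U_{n-1}+B_n)/M_n$. Then $X_{T_n}\le U_n$, and $U_n\ge u/A_n\to\infty$ almost surely.

**Lemma 2.** *There are $K,\kappa>0$ such that, for all $u>0$,*
$$\mathbf P(U_n\le K\text{ for some }n\ge0)\ge\kappa(1+u)^{-\beta}.$$

*Proof.* Since $H$ is continuous at $\beta$, we can choose $q=\beta+\delta$ with $0<\delta\le1$ and $H(q)<\varepsilon$. Put
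$$D=M+B\le(1+cT)\sup_{s\le T}e^{-V_s}.$$
Doob's $L^{q/\beta}$ inequality for the martingale $e^{-\beta V}$ gives $\mathbf E\sup_{s\le t}e^{-qV_s}\le Ce^{tH(q)}$, with $C$ independent of $t$. Hence
$$\mathbf ED^q\le C\,\mathbf E\big[(1+cT)^qe^{TH(q)}\big]<\infty.$$

Consider one step of the chain, from $x>0$ to $x'=(x+B)/M$. Put $y=1/(1+x)$ and $Y=1/(1+x')$. Then
$$Y=\frac M{x+D}\ge\frac{My}{1+Dy}.$$
For $t\ge0$ we have $1-(1+t)^{-\beta}\le\min\{1,\beta t\}\le(\beta t)^\delta$. Using this with $t=Dy$, together with $\mathbf EM^\beta=1$ and $M\le D$, we obtain
$$\mathbf EY^\beta\ge y^\beta-by^q,\qquad b:=\beta^\delta\,\mathbf ED^q.\tag{6}$$
By monotone convergence, $\mathbf E\big[(M/(1+Dy))^q\big]\uparrow\mathbf EM^q>1$ as $y\downarrow0$. So there are $\gamma,K>0$ such that
$$\mathbf EY^q\ge y^q+\gamma y^q\qquad\text{for }x>K.\tag{7}$$
Add $\gamma$ times (6) to $b$ times (7). The terms $\pm\gamma by^q$ cancel, so the function
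$$g(x)=\gamma(1+x)^{-\beta}+b(1+x)^{-q}$$
satisfies $\mathbf Eg(x')\ge g(x)$ for $x>K$.

Let $\nu=\inf\{n\ge0:U_n\le K\}$. Then $g(U_{n\wedge\nu})$ is a submartingale with values in $[0,\gamma+b]$. It tends to $0$ on $\{\nu=\infty\}$, because $U_n\to\infty$. By bounded convergence,
$$\gamma(1+u)^{-\beta}\le g(u)\le\lim_n\mathbf Eg(U_{n\wedge\nu})\le(\gamma+b)\,\mathbf P(\nu<\infty).\qquad∎$$

### Ruin is possible from every level

**Lemma 3.** *If (C) holds, then $\Psi(x)>0$ for all $x>0$.*

*Proof.* It suffices to show that
$$\mathbf P(M\ge1,\ B/M<\eta)>0.\tag{8}$$
Indeed, (8) gives $d>0$ with $\pi:=\mathbf P(M\ge1,\ \eta-B/M\ge d)>0$. By (4), each step of this kind lowers a positive reserve by at least $d$. Hence $\Psi(x)\ge\pi^{\lceil x/d\rceil}$.

To prove (8), condition on $(T,\eta)=(t,z)$. By (C), it is enough to show that the conditional probability is positive whenever $z>c\int_0^te^{-\lambda_*s}ds$. The reversed process $(V_t-V_{(t-s)-})_{s\le t}$ has the law of $(V_s)_{s\le t}$; see [11, Lemma II.2]. So the conditional probability is
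$$\mathbf P\Big(V_t\le0,\ c\int_0^te^{V_t-V_s}ds<z\Big)=\mathbf P\Big(V_t\le0,\ c\int_0^te^{V_s}ds<z\Big).$$
Choose $\lambda\in(0,\lambda_*)$ and then $\theta\in(0,\lambda t)$ such that $c\int_0^te^{\theta-\lambda s}ds<z$. Put $L_s=V_s+\lambda s$. The event on the right contains $\{\sup_{s\le t}L_s\le\theta\}$, and we show that this smaller event has positive probability.

Suppose it does not. Then $L$ almost surely passes above $\theta$ by time $t$. The strong Markov property at successive passage times gives
$$\sup_{s\le nt}L_s\ge n\theta\quad\text{almost surely, for every }n.$$
On the other hand, $\mathbf P(L_1\le0)>0$ because $\lambda<\lambda_*$. So for some $N$ the event $\{L_1\le0,\ \sup_{s\le1}L_s\le N\}$ has positive probability. Requiring the same of the increments of $L$ on each of $\lceil nt\rceil$ consecutive unit intervals gives
$$\mathbf P\Big(\sup_{s\le nt}L_s\le N\Big)>0\quad\text{for every }n.$$
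These two statements contradict each other once $n\theta>N$. ∎

### Conclusion

Suppose (C) holds, and take $K,\kappa$ from Lemma 2. At the first $n$ with $U_n\le K$ we have $X_{T_n}\le K$. Either ruin has already occurred, or, by the strong Markov property and monotonicity, it occurs later with conditional probability at least $\Psi(K)$. Therefore
$$\Psi(u)\ge\kappa\,\Psi(K)\,(1+u)^{-\beta}.$$
By Lemma 3, $\Psi(K)>0$. Together with Lemma 1, this proves (2).

For the converse, first note that
$$\lambda_*<\infty\quad\Longrightarrow\quad L_t:=V_t+\lambda_*t\ \text{ is nondecreasing}.\tag{9}$$
Indeed, $\mathbf P(L_{1/n}<0)^n\le\mathbf P(L_1<0)=0$ for every $n$, and the paths are right-continuous.

Now suppose (C) fails. Then $\lambda_*<\infty$, since $\eta>0$. By (9), almost surely
$$B/M=c\int_0^Te^{V_T-V_s}ds\ge c\int_0^Te^{-\lambda_*(T-s)}ds\ge\eta.$$
So (4) gives $X_{T_n}\ge X_{T_{n-1}}/M_n$ for all $n$, and ruin never occurs. This proves the theorem. ∎

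## 4. The theorem of Eberlein, Kabanov and Schmidt

**Corollary.** *Assume (A). Then (2) holds under any one of the following conditions:*

1. *$\eta$ is unbounded;*
2. *$\mathbf P(T\le t)>0$ for every $t>0$;*
3. *$\sigma\ne0$, or $\Pi((-1,0))>0$, or $\Pi(|h|)=\infty$.*

*Proof.* In cases 1 and 2, independence gives $\mathbf P(\eta>cT)>0$, which implies (C).

For case 3, recall that a nondecreasing Lévy process has no Gaussian part and no negative jumps, and that its Lévy measure integrates $x$ on $(0,1]$; see [12, Theorem 21.5]. By (9), $\lambda_*<\infty$ therefore forces $\sigma=0$, $\Pi((-1,0))=0$ and $\Pi(|h|)<\infty$. So in case 3 we have $\lambda_*=\infty$, and (C) holds. ∎

Outside the exceptional case (3), condition 1 or condition 3 holds. Inside it, the additional assumption of [1] is condition 2. The theorem of [1] follows.

**Example.** Let $R_t=-t+2N_t$, where $N$ is a Poisson process of rate $3/2$. Then
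$$V_t=-t+N_t\ln3,\qquad H(q)=q+\tfrac32(3^{-q}-1),$$
so $\beta=1$ and $\lambda_*=1$. Take $c=1$, $\eta=1/2$ and $T$ uniform on $[1,2]$. Then (A) holds. Condition (C) fails because $1/2<1-e^{-1}$, and so $\Psi\equiv0$.

Here $\Pi\ne0$ but $\Pi(|h|)=0$. This is why the value $0$ must be included in (3). When $\Pi(|h|)=0$, our theorem gives (2) in exactly those cases where it is true. In this example $V_T$ has a density, so (C) must also be added to the hypotheses of [9] for the limit there to be positive.

## 5. Supplement: a finite mean suffices

**Proposition.** *The theorem and the corollary remain true if $\mathbf Ee^{\varepsilon T}<\infty$ is replaced in (A) by $\mathbf ET<\infty$.*

*Proof.* The exponential moment was used only in the proof of Lemma 2, so we need only recover that lemma. Let
$$\bar X_t=e^{V_t}\Big(u+c\int_0^te^{-V_s}ds\Big).$$
This Markov process is increasing in $u$ and independent of the claim times, and $U_k=\bar X_{T_k}$. Apply Lemma 2 with $T\equiv1$. It gives $K_0,\kappa_0>0$ such that the first integer $\nu\ge0$ with $\bar X_\nu\le K_0$ satisfies
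$$\mathbf P(\nu<\infty)\ge\kappa_0(1+u)^{-\beta}.$$

The renewal measure $m=\sum_{k\ge0}\mathbf P(T_k\in\cdot)$ gives mass at most $m([0,1])<\infty$ to every interval of length one. For integers $n\ge0$ and $\ell\ge1$, decomposing according to the last $T_k\le n$ gives
$$\mathbf P\big(\text{no claim in }(n,n+\ell]\big)=\int_{[0,n]}\mathbf P(T>n+\ell-s)\,m(ds)\le m([0,1])\sum_{j\ge\ell}\mathbf P(T>j).$$
Since $\mathbf ET<\infty$, we can fix $\ell$ so that the right side is at most $1/2$. Then fix $K$ so that $\bar X$, started from $K_0$, stays below $K$ on $[0,\ell]$ with probability at least $1/2$.

Given $\nu=n$, with probability at least $1/4$ the process $\bar X$ stays below $K$ on $(n,n+\ell]$ and a claim arrives in that interval. Hence
$$\mathbf P(U_k\le K\text{ for some }k)\ge\tfrac14\kappa_0(1+u)^{-\beta}.\qquad∎$$
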